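\documentclass[a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\hearts}{\heartsuit}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{algo}[theorem]{Algorithm}{\bfseries}{\upshape}

\begin{document}

\title{Optimal Satisfiability Checking for Coalgebraic $\mu$-Calculi
  without Determinization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Hausmann and Schr\"oder have shown that a coalgebraic $\mu$-calculus is
  decidable in exponential time if its one-step satisfiability problem
  admits a suitable exponential bound. Their proof relies on the
  determinization of $\omega$-automata and on a nested fixpoint over the
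  resulting parity automaton. We give a short, self-contained proof that
  uses neither automata nor games. A small model is selected directly from
  an arbitrary one: we list the ordinal timeouts present at a state, and
  keep one lexicographically least list for each order type.
  Satisfiability is then decided by plain type elimination. We recover the
  original bounds on runtime and model size, and do not need formulas to be
  guarded.
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus~\cite{Kozen83} adds least and greatest fixpoints
to modal logic. Its coalgebraic version~\cite{CKP11} takes the type of
transitions as a parameter, and so also covers logics that count
successors or compare probabilities. In all these logics, the main
obstacle in constructing a model is to ensure that no least fixpoint is
postponed forever along any of the branching and merging traces of
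formulas.

C\^irstea, Kupke and Pattinson~\cite{CKP11} obtain an upper bound
\ExpTime{} for logics that have suitable tableau rules. Without such
rules, the automata of Fontaine, Leal and Venema~\cite{FLV10} give a
doubly exponential bound. The main result of Hausmann and
Schr\"oder~\cite{HS19} closes this gap. It says that satisfiability of a
formula of size~$n$ and alternation depth~$k$ is decidable in time
\[
  \mathcal{O}\bigl(((nk)!)^{4nk}\cdot t(n,2^n)\bigr),
\]
where $t$ is the cost of \emph{one-step} satisfiability checking, and
hence in \ExpTime{} when $t(n,2^n)$ is singly exponential in~$n$. Their
proof also yields models of size $\mathcal{O}(((nk)!)^2)$. It builds a
parity automaton that tracks formulas, converts it to a B\"uchi automaton,
applies Safra--Piterman determinization~\cite{Safra88,Piterman07}, and
complements. A fixpoint of nesting depth $2nk$ over the result is then
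related to tableaux, and tableaux to models. The journal
version~\cite{HS24} recasts the argument in terms of games and admits
unguarded formulas, but keeps the determinization. The standard treatment
of the relational case likewise rests on (history-)determinization;
see~\cite{HP22}. Even the Safraless procedure of Kupferman and
Vardi~\cite{KV05} uses Safra's construction in its correctness proof, to
bound the size of models.

Our purpose is to prove the result of Hausmann and Schr\"oder, with the
same bounds, without this machinery (Corollaries~\ref{cor:main}
and~\ref{cor:size}). The only facts on fixpoints that we import are the
Knaster--Tarski theorem and the ordinal approximation of least fixpoints.
The algorithm that realizes the bound computes a single greatest fixpoint.
It takes the place of the global caching algorithm of~\cite{HS19}, which
we do not analyse, and we make no claim about its practical performance.

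Technically, everything hinges on one selection argument
(Lemma~\ref{lem:small}). We annotate a model with ordinal timeouts, pair
each state with a list of its timeouts, and retain one lexicographically
least pair of each order type. Along a transition, the entries of the list
are rounded down to the timeouts of the next state. A trace that postponed
a least fixpoint forever would force one entry after another to become
constant, and so would exhaust the list.

We have not found this argument in the literature, but it has several
precursors. The closest is Kozen's finite model theorem~\cite{Kozen88},
which selects states with minimal ordinal annotations; it obtains
finiteness from well-quasi-ordering and gives no exponential bound.
Splitting states by the order type of their ranks is used in size-change
termination~\cite{BenAmram10}. Lists with a stabilizing prefix are
familiar from appearance records~\cite{GH82} and from
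determinization~\cite{Piterman07,HSD18}. The remaining ingredients are
known, and we prove them in the form needed. Pre-models and timeouts go
back to Streett and Emerson~\cite{SE89} (see also~\cite{EJ91,Jur00}).
Turning a bound on model size into a bound on ranks is the idea
behind~\cite{KV05,SF07}. Type elimination is due to Pratt~\cite{Pratt79},
and has been combined with one-step satisfiability by Kupke, Pattinson and
Schr\"oder~\cite{KPS15}.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:tracking}
introduces pre-models and timeouts. Section~\ref{sec:alg} contains the
algorithm and its runtime analysis. Its correctness, including the
selection argument, is the subject of Section~\ref{sec:correct}.

\section{The Coalgebraic $\mu$-Calculus}\label{sec:prelims}

We work in the setting of~\cite{CKP11,HS19}. Fix a functor
$T\colon\mathbf{Set}\to\mathbf{Set}$ and a set $\Lambda$ of modal
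operators. Each $\hearts\in\Lambda$ is interpreted by a monotone
\emph{predicate lifting}, that is, by monotone maps
$\sem{\hearts}_Y\colon\Pow(Y)\to\Pow(TY)$ such that
$\sem{\hearts}_Y(h^{-1}[B])=(Th)^{-1}[\sem{\hearts}_Z(B)]$ for all
$h\colon Y\to Z$ and $B\subseteq Z$. Together, the two conditions give
\begin{equation}\label{eq:transport}
  z\in\sem{\hearts}_Y(A)\ \text{ and }\ h[A]\subseteq B
  \quad\Longrightarrow\quad Th(z)\in\sem{\hearts}_Z(B).
\end{equation}
As in~\cite{HS19}, we write modalities as unary. For other arities,
including atoms as nullary modalities, read every modal clause below with
one set per argument; nothing else changes.

\begin{defn}[Syntax and semantics]
  Formulas are given by
  \[
    \phi,\psi::=\bot\mid\top\mid\phi\wedge\psi\mid\phi\vee\psi\mid
    \hearts\psi\mid X\mid\mu X.\,\psi\mid\nu X.\,\psi .
  \]
  A \emph{coalgebra} $(C,\xi)$ consists of a set $C$ of states and a map
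  $\xi\colon C\to TC$. Given a valuation $i$ of the variables by subsets
  of $C$, the extension $\sem{\phi}_i\subseteq C$ is defined by the
  Boolean clauses, by $\sem{X}_i=i(X)$ and
  $\sem{\hearts\psi}_i=\xi^{-1}[\sem{\hearts}_C(\sem{\psi}_i)]$, and by
  taking $\sem{\mu X.\,\psi}_i$ and $\sem{\nu X.\,\psi}_i$ to be the least
  and the greatest fixpoint of $A\mapsto\sem{\psi}_{i[X\mapsto A]}$. A
  closed formula is \emph{satisfiable} if its extension in some coalgebra
  is nonempty.
\end{defn}

\noindent For instance, the powerset, multiset and distribution functors
yield the relational, graded and probabilistic $\mu$-calculi.

Fix a closed formula $\chi$ in which no variable is bound twice. Let $n$
be its size, counting the representations of modal operators; we may
assume $n\ge2$. By a \emph{subformula} we always mean an occurrence, that
is, a node of the parse tree. The set $\F$ of subformulas of $\chi$ has at
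most $n$ elements.

We follow the convention of~\cite{HS19} for alternation depth. Each
fixpoint formula $\theta\in\F$ has a \emph{priority}
$\Omega(\theta)\in\{1,\dots,k\}$, even for least and odd for greatest
fixpoints, such that $\Omega(\theta)\ge\Omega(\theta')$ whenever the
variable bound by $\theta$ is free in $\theta'$. The \emph{alternation
depth} $k$ is the least bound for which this is possible. Assigning
priorities from the inside out shows that $k\le n$. All other subformulas
get priority~$1$. We put
\[
  N=(nk)^{nk}\le((nk)!)^2 ,
\]
where the inequality holds because $j(m+1-j)\ge m$ for $1\le j\le m$.

\section{Tracking Formulas}\label{sec:tracking}

We first express satisfaction in terms of traces of formulas. The
\emph{successor} of a variable in $\F$ is the fixpoint formula binding it.
The successors of any other formula are its immediate subformulas. An
infinite sequence of formulas, each followed by one of its successors, is
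a \emph{trace}. It is \emph{bad} if the highest priority occurring
infinitely often is even.

\begin{lemma}\label{lem:outer}
  A trace that consists of subformulas of a fixpoint formula $\theta$ and
  visits $\theta$ infinitely often is bad if and only if $\theta$ is a
  least fixpoint.
\end{lemma}
\begin{proof}
  Let $\theta'\neq\theta$ be a fixpoint formula visited infinitely often.
  The trace leaves the subformulas of $\theta'$ infinitely often, and can
  do so only through a free variable of~$\theta'$. So some fixpoint
  formula properly containing $\theta'$, of priority at least
  $\Omega(\theta')$, is also visited infinitely often. Iterating, we
  arrive at $\theta$, whence $\Omega(\theta)\ge\Omega(\theta')$.\qed
\end{proof}

\begin{defn}[Pre-model]
  Let $(C,\xi)$ be a coalgebra. There is a \emph{move} from
  $(x,\psi)\in C\times\F$ to $(y,\psi')$ if $\psi'$ is a successor of
  $\psi$, and $y=x$ unless $\psi=\hearts\psi'$. A \emph{pre-model} for
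  $\phi\in\F$ under a valuation $i$ is a directed graph whose nodes are
  some pairs $(x,\psi)$ with $\psi$ a subformula of $\phi$, whose edges
  are moves, and whose nodes $(x,\psi)$ satisfy the following conditions.
  \begin{description}
  \item[(P1)] $\psi\neq\bot$. If $\psi$ is a disjunction, then some move
    from $(x,\psi)$ is an edge. If $\psi$ is a conjunction, a fixpoint
    formula or a variable bound in $\phi$, then all moves from $(x,\psi)$
    are edges.
  \item[(P2)] If $\psi=\hearts\psi'$, then
    $\xi(x)\in\sem{\hearts}_C(\{y\mid(x,\psi)\to(y,\psi')
    \text{ is an edge}\})$.
  \item[(P3)] If $\psi$ is a variable free in $\phi$, then $x\in i(\psi)$.
  \end{description}
  An infinite path is \emph{bad} if its trace of formulas is bad. A
  pre-model is \emph{good} if it has no bad path.
\end{defn}

\begin{lemma}[Truth]\label{lem:truth}
  Let $\phi\in\F$, and consider pre-models for $\phi$ under $i$.
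  \begin{enumerate}
  \item If $(x,\phi)$ is a node of a good pre-model $P$, then
    $x\in\sem{\phi}_i$.
  \item Some good pre-model contains $(x,\phi)$ for all
    $x\in\sem{\phi}_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both claims are by induction on $\phi$, and are immediate for $\bot$,
  $\top$ and variables.

  \emph{1.} If $\phi$ is a conjunction, disjunction or modal formula,
  then $P$ restricts to a good pre-model for each immediate subformula,
  and we conclude by (P1), or by (P2) and monotonicity.

  Let $\phi=\eta X.\,\psi$ and $A=\{x\mid(x,\phi)\in P\}$. For $x\in A$,
  let $P_x$ be the part of $P$ reachable from $(x,\psi)$ without visiting
  $\phi$, and let $A_x\subseteq A$ consist of the states paired in $P_x$
  with an occurrence of $X$. Then $P_x$ is a good pre-model for $\psi$
  under $i[X\mapsto A_x]$, so $x\in\sem{\psi}_{i[X\mapsto A_x]}$. In
  particular $A\subseteq\sem{\psi}_{i[X\mapsto A]}$, which settles the
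  case $\eta=\nu$. If $\eta=\mu$, then there is no infinite sequence with
  $x_{j+1}\in A_{x_j}$ for all $j$, since it would yield a bad path by
  Lemma~\ref{lem:outer}. So $A\subseteq\sem{\phi}_i$ follows by
  well-founded induction.

  \emph{2.} If $\phi$ is a conjunction, disjunction or modal formula,
  take the disjoint pre-models given for its immediate subformulas. Add
  the nodes $(x,\phi)$ for $x\in\sem{\phi}_i$, with all moves from them to
  existing nodes.

  Let $\phi=\eta X.\,\psi$ and $A=\sem{\phi}_i$. We first choose a good
  pre-model $Q$ for $\psi$ under $i[X\mapsto A]$ that contains
  $A\times\{\psi\}$. For $\eta=\nu$, take the one given by induction. For
  $\eta=\mu$, write $A$ as the union of the approximants
  $A_\alpha=\sem{\psi}_{i_\alpha}$, where
  $i_\alpha=i[X\mapsto\bigcup_{\beta<\alpha}A_\beta]$, and let $Q_\alpha$
  be the pre-model given for $\psi$ under $i_\alpha$. The nodes of $Q$ are
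  those of all $Q_\alpha$. The \emph{stage} of a node is the least
  $\alpha$ such that $Q_\alpha$ contains it, and the node takes its
  outgoing edges from this $Q_\alpha$. Stages do not increase along edges.
  So every infinite path eventually stays in one $Q_\alpha$, and $Q$ is
  good.

  Now add to $Q$ the nodes $A\times\{\phi\}$, with all moves between them
  and $Q$ in either direction. This gives a pre-model for $\phi$ under
  $i$, in which a bad path would have to visit $\phi$ infinitely often.
  For $\eta=\nu$, Lemma~\ref{lem:outer} excludes this. For $\eta=\mu$, it
  is excluded because the stage drops along
  $(x,X)\to(x,\phi)\to(x,\psi)$: if $(x,X)\in Q_\alpha$, then by (P3) we
  have $x\in A_\beta$, and so $(x,\psi)\in Q_\beta$, for some
  $\beta<\alpha$.\qed
\end{proof}

\noindent From now on, all pre-models are for $\chi$, so (P3) is void. A
\emph{witness} is a good pre-model containing a node of the form
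$(x,\chi)$. By Lemma~\ref{lem:truth}, a coalgebra carries a witness if and
only if one of its states satisfies~$\chi$. Goodness can be certified edge
by edge, as follows.

\begin{defn}[Timeouts]
  A \emph{timeout vector} $a$ consists of an ordinal $a_p$ for each even
  $p\in\{1,\dots,k\}$. For $\psi\in\F$, we write $a\succeq_\psi b$ if
  $a_p\ge b_p$ for all even $p\ge\Omega(\psi)$, with strict inequality if
  $p=\Omega(\psi)$. \emph{Timeouts} for a pre-model assign a timeout
  vector $\tau(x,\psi)$ to each node, in such a way that
  $\tau(x,\psi)\succeq_\psi\tau(y,\psi')$ for every edge
  $(x,\psi)\to(y,\psi')$.
\end{defn}

\begin{lemma}\label{lem:timeouts}
  A pre-model is good if and only if it has timeouts. If it is good and
  finite, then all entries of the timeouts can be taken to be less than
  the number of nodes.
\end{lemma}
\begin{proof}
  Given timeouts, consider a bad path whose highest recurring priority
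  is~$p$. The component $\tau_p$ eventually never increases along it, and
  decreases infinitely often, which is impossible.

  Conversely, let the pre-model be good and let $p$ be even. Write
  $u\triangleright_p u'$ if there is a path from $u$ to $u'$ on which the
  highest priority, not counting the last node, is $p$. An infinite
  $\triangleright_p$-chain would give a bad path, so we can define
  $\tau_p(u)=\sup\{\tau_p(u')+1\mid u\triangleright_p u'\}$. Consider an
  edge $u\to u'$. If $u$ has priority at most $p$, then
  $u'\triangleright_p u''$ implies $u\triangleright_p u''$, so
  $\tau_p(u)\ge\tau_p(u')$. If $u$ has priority $p$, then
  $u\triangleright_p u'$, so the inequality is strict. The last claim
  holds because $\triangleright_p$-chains do not repeat nodes.\qed
\end{proof}

\section{Type Elimination for the Coalgebraic $\mu$-Calculus}
\label{sec:alg}

The algorithm searches for a witness whose timeouts lie below $nN$. It
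accesses the functor only through the following problem.

\begin{defn}[One-step satisfiability~\cite{HS19,KPS15}]
  An instance $(v,U)$ over a finite set $V$ consists of a set $v$ of
  expressions $\hearts a$, with $\hearts\in\Lambda$ and pairwise distinct
  $a\in V$, and a set $U\subseteq\Pow(V)$. The problem is to decide
  whether it has a \emph{solution}, that is, an element $z\in TU$ such
  that
  \[
    z\in\sem{\hearts}_U(\{u\in U\mid a\in u\})
    \qquad\text{for all }\hearts a\in v.
  \]
  We write $|v|$ for the total size of the operators in $v$, and $t(m,m')$
  for the time needed to decide instances with $|v|\le m$ and $|U|\le m'$.
\end{defn}

\begin{defn}[Types]
  A \emph{type} is a partial map $s$ from $\F$ to timeout vectors with
  entries below $nN$ such that for all $\psi\in\dom s$,
  \begin{itemize}
  \item $\psi\neq\bot$;
  \item if $\psi$ is a disjunction, then $s(\psi)\succeq_\psi s(\psi')$
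    for some successor $\psi'$ of $\psi$;
  \item if $\psi$ is a conjunction, fixpoint formula or variable, then
    $s(\psi)\succeq_\psi s(\psi')$ for all successors $\psi'$ of $\psi$.
  \end{itemize}
  Here and below, a comparison includes the assertion that both sides are
  defined. Let $v_s$ be the set of formulas $\hearts\psi\in\dom s$, read
  as expressions over the set of their arguments. For a type $s'$ and a
  set $G$ of types, put
  \begin{align*}
    e_s(s')&=\{\psi\mid\hearts\psi\in v_s,\
             s(\hearts\psi)\succeq_{\hearts\psi}s'(\psi)\},\\
    f(G)&=\{s\in G\mid(v_s,e_s[G])\text{ has a solution}\}.
  \end{align*}
\end{defn}

\noindent Thus $e_s(s')$ collects the modal arguments that $s'$ can supply
to $s$ without raising a timeout. The arguments in $v_s$ are distinct
because they are occurrences. Applying~\eqref{eq:transport} to the
inclusion $e_s[G]\subseteq e_s[G']$, for $G\subseteq G'$, shows that $f$
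is monotone.

\begin{algo}[Type elimination]\label{alg:elim}
  Starting from the set of all types, apply $f$ until a fixpoint $\E$ is
  reached. Answer `satisfiable' if $\chi\in\dom s$ for some $s\in\E$, and
  `unsatisfiable' otherwise.
\end{algo}

\noindent By monotonicity, $\E$ contains every set $G$ of types such that
$f(G)=G$.

\begin{lemma}\label{lem:time}
  Algorithm~\ref{alg:elim} runs in time
  $\mathcal{O}(((nk)!)^{4nk}\cdot t(n,2^n))$, and only solves one-step
  instances with $|v|\le n$ and $|U|\le2^{|v|}$.
\end{lemma}
\begin{proof}
  The second claim is clear. The number $M$ of partial maps from $\F$ to
  timeout vectors with entries below $nN$ satisfies
  \[
    M\le(1+(nN)^{k/2})^n\le 2^n\,n^{nk/2}\,N^{nk/2}\le N^{nk/2+2}.
  \]
  There are at most $M+1$ rounds. Each solves at most $M$ instances, and
  an instance is assembled in time $M\cdot2^{\mathcal{O}(n)}$. Since
  $2^n\le N$, the total time is
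  $N^{3nk/2+\mathcal{O}(1)}\cdot t(n,2^n)$, which is in
  $\mathcal{O}(N^{2nk}\cdot t(n,2^n))$. Now use $N\le((nk)!)^2$.\qed
\end{proof}

\noindent Together with correctness of the algorithm
(Theorem~\ref{thm:correct} below) and $k\le n$, this gives the result of
Hausmann and Schr\"oder.

\begin{corollary}[Main result]\label{cor:main}
  Satisfiability of formulas of size $n$ and alternation depth $k$ is
  decidable in time $\mathcal{O}(((nk)!)^{4nk}\cdot t(n,2^n))$. If there
  are polynomials $q,q'$ such that one-step instances with
  $|U|\le2^{|v|}$ are decidable in time $2^{q(|v|)}\cdot q'(|U|)$, then
  satisfiability in the coalgebraic $\mu$-calculus is in \ExpTime.
\end{corollary}

\noindent The applications in~\cite{HS19}, among them the Presburger
$\mu$-calculus and the probabilistic $\mu$-calculus with polynomial
inequalities, are obtained there by checking exactly this hypothesis. They
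therefore carry over unchanged.

\section{Soundness and Completeness}\label{sec:correct}

It remains to show that the algorithm gives the right answer.

\begin{theorem}[Soundness and completeness]\label{thm:correct}
  The formula $\chi$ is satisfiable if and only if $\chi\in\dom s$ for
  some $s\in\E$.
\end{theorem}
\begin{proof}
  \emph{If.} Take the graph whose nodes are the pairs $(s,\psi)$ with
  $s\in\E$ and $\psi\in\dom s$, and whose edges are all moves
  $(s,\psi)\to(s',\psi')$ with $s(\psi)\succeq_\psi s'(\psi')$. It
  satisfies (P1) by the definition of types. For $s\in\E$, choose a
  solution $z$ of $(v_s,e_s[\E])$ and a right inverse
  $g\colon e_s[\E]\to\E$ of $e_s$, and put $\xi(s)=Tg(z)$. If
  $\hearts\psi\in v_s$ and $\psi\in u\in e_s[\E]$, then
  $(s,\hearts\psi)\to(g(u),\psi)$ is an edge. So (P2) holds
  by~\eqref{eq:transport}. This pre-model over $(\E,\xi)$ has the timeouts
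  $\tau(s,\psi)=s(\psi)$, and hence is a witness by
  Lemma~\ref{lem:timeouts}.

  \emph{Only if.} By Lemma~\ref{lem:small} below, there is a witness over
  a coalgebra $(C,\xi)$ with $|C|\le N$. By Lemma~\ref{lem:timeouts}, it
  has timeouts $\tau$ with entries below $nN$. By (P1), the partial maps
  $s_x=\tau(x,-)$ are types. Let $G=\{s_x\mid x\in C\}$. Given $x\in C$,
  define $h\colon C\to e_{s_x}[G]$ by $h(y)=e_{s_x}(s_y)$. For every edge
  $(x,\hearts\psi)\to(y,\psi)$ we have $\psi\in h(y)$. So $Th(\xi(x))$ is
  a solution of $(v_{s_x},e_{s_x}[G])$ by (P2) and~\eqref{eq:transport}.
  Thus $f(G)=G$, whence $G\subseteq\E$, and $\chi\in\dom s_x$ for
  some~$x$.\qed
\end{proof}

\noindent The missing bound on the size of witnesses uses one operation on
lists.

\begin{defn}[Rounding]
  A \emph{listing} of a finite set $R$ of ordinals contains each element
  of $R$ exactly once, in any order. Given a list $\ell$ of ordinals, we
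  build the listing $\ell/R$ of $R$ from left to right. Its $r$-th entry
  is the greatest element of $R$ that is not yet used and is at most the
  $r$-th entry of $\ell$. If there is no such element, or if $\ell$ has no
  $r$-th entry, we take the greatest element of $R$ not yet used.
\end{defn}

\noindent For example, $(5,2,4)/\{3,4,7,9\}=(4,9,3,7)$. If $\ell$ is
already a listing of $R$, then $\ell/R=\ell$.

\begin{lemma}[Selection]\label{lem:small}
  If $\chi$ is satisfiable, then some coalgebra with at most $N$ states
  carries a witness.
\end{lemma}
\begin{proof}
  By Lemmas~\ref{lem:truth} and~\ref{lem:timeouts}, there is a witness $P$
  with timeouts $\tau$ over some coalgebra $(C,\xi)$. For $x\in C$, let
  $R(x)$ be the set of all ordinals $\tau_p(x,\psi)$, so that
  $|R(x)|\le nk/2$.

  \medskip\noindent\emph{States.} A \emph{record} is a pair $(x,\ell)$
  where $\ell$ is a listing of $R(x)$. Records $(x,\ell)$ and $(x',\ell')$
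  are \emph{similar} if $P$ pairs the same formulas with $x$ as with $x'$,
  and there is an order isomorphism $R(x)\to R(x')$ that maps each
  $\tau_p(x,\psi)$ to $\tau_p(x',\psi)$ and maps $\ell$ to $\ell'$ entry
  by entry.

  To determine the similarity class of $(x,\ell)$, it suffices to say for
  each $\psi\in\F$ whether $(x,\psi)$ is a node and, if so, where each
  $\tau_p(x,\psi)$ stands in $\ell$ and in the increasing listing of
  $R(x)$. This leaves at most $1+(nk/2)^k\le(nk)^k$ possibilities per
  formula, so there are at most $N$ classes.

  The lists in one class have equal length, and so are well-ordered
  lexicographically. From each class, choose a representative whose list
  is \emph{lexicographically least}. Let $D$ be the set of
  representatives, and let $\rho$ map each record to its representative.

  \medskip\noindent\emph{Transitions.} For $d=(x,\ell)\in D$, define
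  $h_d\colon C\to D$ and $\zeta(d)\in TD$ by
  \[
    h_d(y)=\rho\bigl(y,\ell/R(y)\bigr),\qquad \zeta(d)=Th_d(\xi(x)).
  \]
  For each such $d$, let $P'$ have a node $(d,\psi)$ for every node
  $(x,\psi)$ of $P$, and an edge $(d,\psi)\to(h_d(y),\psi')$ for every
  edge $(x,\psi)\to(y,\psi')$ of $P$. The targets of these edges are nodes
  by similarity. Since $h_d(x)=d$, the edges are moves and (P1) is
  inherited from $P$. Condition (P2) follows from~\eqref{eq:transport}. So
  $P'$ is a pre-model over $(D,\zeta)$, and by similarity it has a node
  with formula~$\chi$.

  \medskip\noindent\emph{Goodness.} Suppose that $P'$ has a bad path
  $(d_j,\psi_j)_{j\ge0}$, with $d_j=(x_j,\ell_j)$. After dropping a
  prefix, its highest priority $p$ is even and occurs infinitely often.
  The $j$-th edge stems from an edge $(x_j,\psi_j)\to(y_j,\psi_{j+1})$ of
  $P$, and $d_{j+1}=\rho(y_j,\ell'_j)$ where $\ell'_j=\ell_j/R(y_j)$. Put
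  $a_j=\tau_p(x_j,\psi_j)$ and $a'_j=\tau_p(y_j,\psi_{j+1})$. These are
  entries of $\ell_j$ and $\ell'_j$, respectively, and
  \begin{equation}\label{eq:descent}
    a'_j\le a_j\ \text{ for all }j,\qquad
    a'_j<a_j\ \text{ for infinitely many }j.
  \end{equation}
  By the choice of representatives, there are order isomorphisms
  $\pi_j\colon R(y_j)\to R(x_{j+1})$ such that
  \begin{equation}\label{eq:jump}
    \pi_j(a'_j)=a_{j+1},\qquad
    \pi_j(\ell'_j)=\ell_{j+1}\le_{\mathrm{lex}}\ell'_j.
  \end{equation}
  The following claim is absurd for $r>nk/2$, and so finishes the proof.
  \begin{quote}
    \emph{For every $r$, there is a list $w$ of length $r$ that, for all
      sufficiently large~$j$, is a prefix of both $\ell_j$ and $\ell'_j$
      and does not contain $a_j$.}
  \end{quote}
  We use induction on $r$, starting from the empty list. Given $w$,
  consider only indices $j$ from which on $w$ has the stated properties.
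  By~\eqref{eq:jump}, $\pi_j$ fixes the entries of $w$. As $w$ does not
  contain $a_{j+1}$, it does not contain $a'_j$ either. So both $\ell_j$
  and $\ell'_j$ continue beyond $w$; call their next entries $c_j$ and
  $c'_j$. By~\eqref{eq:jump}, we have $\pi_j(c'_j)=c_{j+1}\le c'_j$, and
  \begin{equation}\label{eq:compare}
    a'_j\le c'_j\implies a_{j+1}\le c_{j+1},\qquad
    a'_j<c'_j\implies a_{j+1}<c_{j+1}.
  \end{equation}
  When $c'_j$ was chosen in forming $\ell_j/R(y_j)$, the element $a'_j$
  was not yet used. We distinguish two cases.

  \emph{Case 1: $a_j>c_j$ for all $j$.} If $c'_j>c_j$ for some $j$, then
  $c'_j$ was chosen as the greatest unused element. This gives
  $a'_j\le c'_j$ and so $a_{j+1}\le c_{j+1}$, contrary to the case
  assumption. Hence $c_{j+1}\le c'_j\le c_j$ for all $j$. These are
  ordinals, so there is $c$ such that $c_j=c'_j=c$, and thus $a_j>c$, for
  all large $j$.

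  \emph{Case 2: $a_j\le c_j$ for some $j$.} Then $a'_j\le c_j$
  by~\eqref{eq:descent}, so rounding gives $a'_j\le c'_j\le c_j$, and
  $a_{j+1}\le c_{j+1}$ by~\eqref{eq:compare}. By induction, the same holds
  at all later indices. So again $c_{j+1}\le c'_j\le c_j$ from some point
  on, and there is $c$ such that $a_j\le c_j=c'_j=c$ for all large $j$.
  By~\eqref{eq:descent}, we have $a'_j<c$ for one of these $j$.
  Then~\eqref{eq:compare} and~\eqref{eq:descent} give $a_j<c$ for all
  later $j$.

  In both cases, appending $c$ to $w$ proves the claim for $r+1$.\qed
\end{proof}

\noindent Lemmas~\ref{lem:small} and~\ref{lem:truth} also give the bound
on model size, with no assumption on the one-step problem.

\begin{corollary}\label{cor:size}
  Every satisfiable formula of size $n$ and alternation depth $k$ has a
  model with at most $(nk)^{nk}\le((nk)!)^2$ states.
\end{corollary}

\section{Conclusion}

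We have reproved the exponential-time bound of Hausmann and Schr\"oder for
coalgebraic $\mu$-calculi, together with their bound on model size, for
guarded and unguarded formulas alike. The work previously done by
determinization is done by Lemma~\ref{lem:small}. A list suffices there
because the construction starts from a model, whose timeouts already order
the pending obligations linearly. The lists occur only in the proof; the
algorithm needs just the number $N$ and one elimination loop.

\end{document}
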